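\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Inverse scattering for Miura potentials and ZS-AKNS systems:
a short proof by analytic continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frayer, Hryniv, Mykytyuk and Perry showed that the scattering map of the
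defocusing ZS-AKNS system is an analytic bijection, with analytic inverse,
from $L^1(\R)\cap L^2(\R)$ onto the set of those Fourier transforms of such
functions that have supremum norm less than one. We give a short proof of this
theorem that assumes nothing from inverse scattering theory. An elementary
convolution estimate shows that the Neumann series of a single Marchenko
equation converges in $L^1$ on the whole line. It is then enough to verify the
reconstruction formula for small potentials. The identity theorem gives both
injectivity and surjectivity.
\end{abstract}

\section{Introduction}

Consider the Schr\"odinger operator $-d^2/dx^2+q$ on the line with a Miura
potential $q=u'+u^2$, where the real-valued function $u$ lies in
\[
   X:=L^1(\R)\cap L^2(\R),\qquad \|u\|_X:=\|u\|_1+\|u\|_2 .
\]
Frayer, Hryniv, Mykytyuk and Perry \cite{FHMP} solved the inverse scattering
problem for these operators by passing to the ZS-AKNS system
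\begin{equation}\label{eq.AKNS}
   \Psi'=is\sigma\Psi+\begin{pmatrix}0&u\\ \overline u&0\end{pmatrix}\Psi,
   \qquad \sigma=\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix},\quad s\in\R,
\end{equation}
in which $u\in X$ may be complex-valued. The purpose of this paper is to give a
simpler proof of their main theorem.

Let $\Psi_\pm$ be the matrix solutions of \eqref{eq.AKNS} that are asymptotic
to $e^{isx\sigma}$ as $x\to\pm\infty$. They are related by
\begin{equation}\label{eq.A}
   \Psi_+=\Psi_-\rA,\qquad
   \rA(s)=\begin{pmatrix}a(s)&\overline{b(s)}\\ b(s)&\overline{a(s)}\end{pmatrix},
   \qquad |a|^2-|b|^2=1 .
\end{equation}
The scattering maps $\mathcal S_\pm$ send $u$ to the reflection coefficients
\[
   r_+:=-\overline b/a,\qquad r_-:=b/a .
\]
For real $u$ these are the reflection coefficients of $q$ at energy $s^2/4$.
Put
\[
   \widehat f(s):=\int e^{-ist}f(t)\,dt,\qquad
   (\mathcal F_\pm r)(x):=\frac1{2\pi}\int e^{\pm isx}r(s)\,ds,\qquad
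   \cD_\pm:=\mathcal F_\pm\circ\mathcal S_\pm ,
\]
and let
\[
   X_1:=\{F\in X:\|\widehat F\|_\infty<1\},
\]
an open subset of $X$. Finally, let $Y$ be the Banach space of bounded,
continuous, integrable functions on $\R$, with norm
$\|\cdot\|_1+\|\cdot\|_\infty$. It embeds continuously in $X$. The theorem to be
proved is \cite[Theorem~1.1]{FHMP}:

\begin{theorem}\label{thm.main}
The maps $\cD_+$ and $\cD_-$ are continuous bijections of $X$ onto $X_1$, and
\[
   \cD_+^{-1}(F)=F+\Phi_+(F),\qquad \cD_-^{-1}(F)=-\overline F+\Phi_-(F)
\]
with continuous maps $\Phi_\pm:X_1\to Y$. The maps $\cD_\pm$, $\cD_\pm^{-1}$
and $\Phi_\pm$ are analytic in the sense of Definition~\ref{def.anal}. The
analytic extensions of $\cD_\pm^{-1}$ and $\Phi_\pm$ exist on all of
$X_1\times X_1$.
\end{theorem}

Let $X_\R$ denote the real-valued functions in $X$. The consequence for Miura
potentials is:

\begin{corollary}\label{cor.main}
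The maps $\cD_\pm$ restrict to real-analytic bijections of $X_\R$ onto
$X_\R\cap X_1$, with real-analytic inverses $F\mapsto\pm F+\Phi_\pm(F)$.
\end{corollary}

\begin{remark}
Two details of the statement in \cite{FHMP} need correction, and are corrected
above. First, the linear part of $\cD_-^{-1}$ is given there as $F$ instead of
$-\overline F$. Together with Theorem~\ref{thm.main}, that would make
$F+\overline F$ continuous for every $F\in X_1$. Second, a literal reading of
\cite[Definition~2.1]{FHMP} asks that $\cD_\pm$ extend analytically to all of
$X\times X$. Example~\ref{ex.tanh} shows that this is impossible. The extension
exists on an open set containing all pairs $(u,\overline u)$.
\end{remark}

The proof has three steps. The Volterra series and Wiener's lemma show that
$\cD_+:X\to X_1$ is analytic. The Neumann series of the right
Gelfand--Levitan--Marchenko equation defines an analytic map $\cG:X_1\to X$. A
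short computation gives $\cG(\cD_+u)=u$ for small $u$, and analytic
continuation along rays then shows that the two maps are inverse to each other.
The main point is the second step: by Lemma~\ref{lem.key}, the Neumann series
converges in $L^1(\R)$, and not only in $L^1(c,\infty)$ for each $c$.

The scattering theory of \eqref{eq.AKNS} goes back to Zakharov and Shabat
\cite{ZS} and to Ablowitz, Kaup, Newell and Segur \cite{AKNS}. Integrable
potentials are treated by Faddeev and Takhtajan \cite{FT} and by Demontis and
van der Mee \cite{DM}, and weighted Sobolev classes by Zhou \cite{Zhou}.
Korotyaev and Mokeev \cite{KM} use the $L^1\cap L^2$ theory to study inverse
resonance problems. The discrete counterpart of the integrability assertion is
Baxter's theorem \cite{Baxter}; see Mnatsakanyan \cite{Mn} and Alexis,
Mnatsakanyan and Oganesyan \cite{AMO} for recent work on its $SU(2)$ version.

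The earlier whole-line proofs known to us obtain decay at the two ends
separately. In \cite{FHMP}, one recovers $a$ from $|r_+|$, using the absence of
zeros of $a$ in the upper half-plane, and so constructs $r_-$. One then solves
a right and a left Marchenko equation. That the two reconstructions agree, and
have the prescribed reflection coefficients, is deduced by approximation from
the classical inverse theorem for Schwartz data. The proof below needs neither
the zero-free half-plane, nor the passage from $r_+$ to $r_-$, nor the second
equation, nor the classical theorem. Beyond basic real and functional analysis
it uses only Wiener's lemma.

Several ingredients are borrowed. The direct and inverse series, and the
$L^\infty$ bound for the inverse series, appear in \cite{FHMP} in other
variables; we prove all that we use about them. The derivation of the Marchenko
equations by cutting the potential in two is standard in nonlinear Fourier
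analysis; compare \cite{TT} and \cite[\S2.1]{Mn}. Inverting a Born series near
zero is also a familiar idea, see \cite{HS}. The splitting into a compactly
supported part and a small part in Lemma~\ref{lem.key} comes from elementary
proofs of Wiener's lemma such as Newman's \cite{Newman}, and that lemma is akin
to Wiener-type theorems for convolution-dominated operators \cite{FGL}. What we
believe to be new is the direct whole-line estimate of the Marchenko series,
and its use to reduce the theorem to small potentials.

Before turning to the proof, we give the example mentioned above.

\begin{example}\label{ex.tanh}
Take $u\in X_\R$ with $\int u=1$, and let
$\sigma_1:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For the
potential $\lambda u$ with $\lambda\in\R$, equation \eqref{eq.AKNS} at $s=0$
gives $\rA(0)=e^{-\lambda\sigma_1}$. Hence
$\int\cD_\pm(\lambda u)\,dx=r_\pm(0)=\pm\tanh\lambda$. An analytic extension of
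$\cD_\pm$ to $X\times X$, evaluated at $(\lambda u,\lambda u)$, would make
$\tanh\lambda$ an entire function.
\end{example}

Section~\ref{sec.pre} fixes notation and proves the convolution estimate.
Section~\ref{sec.direct} treats the direct problem, and
Section~\ref{sec.inverse} contains the proofs of Theorem~\ref{thm.main} and
Corollary~\ref{cor.main}. Wiener's lemma is stated in the appendix.

\section{Preliminaries}\label{sec.pre}

\subsection{Notation}

We write $\check f(t):=f(-t)$. The indicator functions of $(x,\infty)$ and
$(-\infty,x)$ are $\chi_x^+$ and $\chi_x^-$, and $\delta$ is the unit for
convolution. We use without comment the inequalities
\[
   \|f*g\|_p\le\|f\|_1\|g\|_p,\qquad
   \|f*g\|_2\le\|\widehat f\|_\infty\|g\|_2,\qquad
   \|f*g\|_\infty\le\|f\|_2\|g\|_2,
\]
and the fact that the convolution of two $L^2$ functions is continuous.

A map between open subsets of complex Banach spaces is analytic if it is
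complex Fr\'echet differentiable. Continuous polynomials (that is, sums of
bounded multilinear maps evaluated on the diagonal) are analytic, and so are
compositions and locally uniform limits of analytic maps; see
\cite[Appendix~A]{PT}.

\begin{definition}\label{def.anal}
A map $\Theta$ from an open set $U\subset X$ to a complex Banach space is
\emph{analytic in $f$ and $\overline f$} if
$\Theta(f)=\Theta_2(f,\overline f)$, where $\Theta_2$ is analytic on an open
subset of $X\times X$ that contains $\{(f,\overline f):f\in U\}$. We call
$\Theta_2$ an analytic extension of $\Theta$.
\end{definition}

Since $f\mapsto(f,\overline f)$ is bounded and real-linear, such a map is
real-analytic between the underlying real Banach spaces. In particular it is
continuously differentiable, and compositions of such maps are real-analytic.

\subsection{Convolutions with cut-offs}

Let $m\ge2$, let $f_1,\dots,f_m\in X$, and let $\chi=(\chi_1,\dots,\chi_{m-1})$
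be a tuple of indicator functions of intervals, which may be empty or
unbounded. Define the continuous function
\[
   C_\chi(f_1,\dots,f_m):=f_m*\bigl(\chi_{m-1}\bigl(f_{m-1}*\cdots*
        \bigl(\chi_2\,(f_2*(\chi_1f_1))\bigr)\cdots\bigr)\bigr).
\]
Equivalently,
\begin{equation}\label{eq.C}
   C_\chi(f_1,\dots,f_m)(t)=\int_{y_1+\dots+y_m=t}\
   \prod_{i=1}^m f_i(y_i)\prod_{i=1}^{m-1}\chi_i(y_1+\dots+y_i),
\end{equation}
where one integrates over any $m-1$ of the variables $y_i$. The integral
converges absolutely for every $t$, being dominated by
$(|f_1|*\dots*|f_m|)(t)$. Set
\[
   [f_1,\dots,f_m](t):=\sup_\chi|C_\chi(f_1,\dots,f_m)(t)|,\qquad
   [f_1]:=|f_1| .
\]
For $m\ge2$ the bracket is a supremum of continuous functions and is therefore
measurable. It is subadditive in each entry.

\begin{lemma}\label{lem.bracket}
For $m\ge2$ and $1\le j\le m$ we have, pointwise,
\begin{align}
   [f_1,\dots,f_m]&\le\|f_1\|_2\,\|f_m\|_2\prod_{1<i<m}\|\widehat f_i\|_\infty,
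      \label{eq.sup}\\
   [f_1,\dots,f_m]&\le|f_j|*[f_1,\dots,f_{j-1},f_{j+1},\dots,f_m].
      \label{eq.remove}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{eq.sup}, estimate the last convolution from $L^2$ to $L^\infty$ and
all the others from $L^2$ to $L^2$. The cut-offs do not increase $L^2$ norms.

For \eqref{eq.remove}, fix $y_j=y$ in \eqref{eq.C}. The other variables then
add up to $t-y$. Each factor $\chi_i$ becomes either a constant, $0$ or $1$, or
the indicator function of an interval evaluated at a proper initial partial sum
of the other variables. Factors evaluated at the same partial sum merge into
one. Thus the integral over the other variables is either zero or equal to
\[
   f_j(y)\,C_{\chi'}(f_1,\dots,f_{j-1},f_{j+1},\dots,f_m)(t-y)
\]
for a tuple $\chi'$ depending on $y$; for $m=2$ read $C_{\chi'}(f)=f$. Bound
$|C_{\chi'}|$ by the bracket and integrate in $y$.
\end{proof}

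The next lemma says that the $L^1$ norm of the bracket grows at nearly the same
rate as the bound \eqref{eq.sup}.

\begin{lemma}\label{lem.key}
Let $0<\eps<\rho$ and $R,M>0$, and let $V$ be the open set of $f\in X$ with
\[
   \|\widehat f\|_\infty<\rho-\eps,\qquad \int_{|t|>R}|f(t)|\,dt<\eps,\qquad
   \|f\|_X<M .
\]
Put $c:=\max\{1,\,M/\rho,\,2RM^2/\rho^2\}$. Then for $m\ge2$ and
$f_1,\dots,f_m\in V$,
\[
   \bigl\|[f_1,\dots,f_m]\bigr\|_1\le c\,m\,(\rho+\eps)^m .
\]
\end{lemma}

\begin{proof}
Write $f_i=g_i+h_i$, where $g_i$ equals $f_i$ on $[-R,R]$ and vanishes
elsewhere. Then $\|h_i\|_1\le\eps$, $\|\widehat g_i\|_\infty\le\rho$ and
$\|g_i\|_X\le M$. By subadditivity, $[f_1,\dots,f_m]$ is at most the sum of the
$2^m$ brackets in which each $f_i$ is replaced by $g_i$ or by $h_i$.

Consider one of these brackets, with $k$ entries of type $g$. By
\eqref{eq.remove}, each entry of type $h$ can be deleted at the cost of a factor
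$\eps$ in the $L^1$ norm. So the norm is at most $\eps^m$ if $k=0$, and at most
$M\eps^{m-1}$ if $k=1$. If $k\ge2$, the bracket left after the deletions
vanishes outside $[-kR,kR]$ and is bounded by $M^2\rho^{k-2}$, by
\eqref{eq.sup}. The norm is then at most $2kRM^2\rho^{k-2}\eps^{m-k}$. In all
cases it is at most $c\,m\,\rho^k\eps^{m-k}$, and the binomial theorem completes
the proof.
\end{proof}

\section{Direct Scattering}\label{sec.direct}

The matrix $\rN:=e^{-isx\sigma}\Psi_+$ solves
\begin{equation}\label{eq.N}
   \rN'=\rW\rN,\qquad \rN(+\infty)=\rI,\qquad
   \rW(x):=\begin{pmatrix}0&e^{-isx}u(x)\\ e^{isx}\overline{u(x)}&0\end{pmatrix},
\end{equation}
and $\rA=\rN(-\infty)$. The form of $\rA$ in \eqref{eq.A} follows from
$\operatorname{tr}\rW=0$ and $\overline{\rW}=\sigma_1\rW\sigma_1$. Iterating
$\rN(x)=\rI-\int_x^\infty\rW\rN$ gives
\begin{equation}\label{eq.Volterra}
   \rA=\rI+\sum_{m\ge1}(-1)^m\int_{y_1<\dots<y_m}\rW(y_1)\cdots\rW(y_m)\,
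       dy_1\cdots dy_m .
\end{equation}

\subsection{The Direct Scattering Map}

For $u,v\in X$ let $K_1:=u$, and for $m\ge2$ let
\begin{equation}\label{eq.K}
   K_m(t):=\int_{y_1<\dots<y_m}u(y_1)\,v(y_2)\,u(y_3)\cdots\;dy_2\cdots dy_m .
\end{equation}
Here the $m$ factors alternate between $u$ and $v$, and $y_1$ is determined by
\[
   t=y_1-y_2+y_3-\dots+(-1)^{m-1}y_m .
\]
Since $|K_m|\le|u|*|\check v|*|u|*\cdots$, and likewise for the underlying
multilinear map, $K_m$ is a continuous polynomial from $X\times X$ to $X$. If
we drop only the constraint $y_1<y_2$ and apply Minkowski's inequality, we get
\[
   \|K_m\|_X\le\|u\|_X\,\frac{(\|u\|_1+\|v\|_1)^{m-1}}{(m-1)!}.
\]
Hence
\[
   \alpha:=\sum_{n\ge1}K_{2n},\qquad \beta:=\sum_{n\ge0}K_{2n+1}
\]
are analytic maps from $X\times X$ to $X$. For $v=\overline u$, the first row
of \eqref{eq.Volterra} reads
\begin{equation}\label{eq.ab}
   a=1+\widehat\alpha,\qquad \overline b=-\widehat\beta .
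\end{equation}
On the domain of integration in \eqref{eq.K},
\begin{equation}\label{eq.supp}
   t<0\quad\text{if $m$ is even},\qquad
   y_1\le t\le y_m\quad\text{if $m$ is odd}.
\end{equation}
So $\alpha$ is supported in $(-\infty,0]$, and $\beta$ is supported in any
closed interval outside which $u$ vanishes.

\begin{lemma}\label{lem.direct}
The map $\cD_+$ takes $X$ into $X_1$ and is analytic in $u$ and $\overline u$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of pairs $(u,v)$ for which $\delta+\alpha$ is invertible
in the Banach algebra $\mathcal W=\mathbb C\delta\oplus L^1(\R)$. This set is
open, and
\[
   (u,v)\mapsto(\delta+\alpha)^{-1}*\beta
\]
is an analytic map from $\Omega$ to $X$. If $v=\overline u$, then $|a|\ge1$, so
$(u,v)\in\Omega$ by Wiener's lemma (Lemma~\ref{lem.Wiener}). By \eqref{eq.ab},
the value of the map at this point has Fourier transform $r_+$, so it is
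$\cD_+u$. Finally, $|r_+|^2=1-|a|^{-2}\le1-\|a\|_\infty^{-2}<1$.
\end{proof}

The map $\cD_-$ is a mirror image of $\cD_+$.

\begin{lemma}\label{lem.mirror}
If $\widetilde u(x):=-\overline{u(-x)}$, then
$(\cD_-u)(x)=(\cD_+\widetilde u)(-x)$.
\end{lemma}

\begin{proof}
For the potential $\widetilde u$, the coefficient in \eqref{eq.N} is
$-\sigma_1\rW(-x)\sigma_1$, and the solution is
$\sigma_1\rN(-x)\rA^{-1}\sigma_1$. Its limit at $-\infty$ is
$\sigma_1\rA^{-1}\sigma_1$, which has first row $(a,-b)$. Thus
$\mathcal S_+\widetilde u=b/a=\mathcal S_-u$.
\end{proof}

\subsection{The Gelfand--Levitan--Marchenko equations}

These equations will be needed only for small potentials. In this subsection
$v=\overline u$. The objects $\rA,a,b,\alpha,\beta$ that belong to the truncated
potentials $\chi_x^\pm u$ are denoted by $\rA_x^\pm$, $a_x^\pm$, and so on.

\begin{proposition}\label{prop.GLM}
Let $\|u\|_X\le1/2$, $F:=\cD_+u$ and $G:=\overline F$. Then for every $x\in\R$,
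\begin{equation}\label{eq.GLM}
   \beta_x^+=\chi_x^+\,(F+F*\alpha_x^+),\qquad
   \alpha_x^+=\chi_0^-\,(\check G*\beta_x^+),
\end{equation}
and for almost every $x\in\R$,
\begin{equation}\label{eq.recon}
   u(x)=F(x)+(F*\alpha_x^+)(x).
\end{equation}
\end{proposition}

\begin{proof}
Solving \eqref{eq.N} first on $(x,\infty)$ and then on $(-\infty,x)$ gives
$\rA=\rA_x^-\rA_x^+$. Divide the first row of $\rA_x^-=\rA(\rA_x^+)^{-1}$ by $a$:
\[
   a_x^-/a=\overline{a_x^+}+r_+b_x^+,\qquad
   \overline{b_x^-}/a=-\overline{b_x^+}-r_+a_x^+ .
\]
By \eqref{eq.ab}, the second identity and the conjugate of the first become
\begin{equation}\label{eq.jump}
   \widehat{\beta_x^+}-r_+\bigl(1+\widehat{\alpha_x^+}\bigr)
      =-\widehat{\beta_x^-}/a,\qquad
   \widehat{\alpha_x^+}-\overline{r_+}\,\widehat{\beta_x^+}
      =\overline{a_x^-/a-1}.
\end{equation}
We have $\|\alpha\|_1\le\sum_{n\ge1}\|u\|_1^{2n}\le1/3$. So $1/a-1$ is the
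Fourier transform of $\sum_{k\ge1}(-\alpha)^{*k}$, an integrable function
supported in $(-\infty,0]$. It follows that the right-hand sides in
\eqref{eq.jump} are Fourier transforms of integrable functions supported in
$(-\infty,x]$ and in $[0,\infty)$, respectively. Since $r_+$ and
$\overline{r_+}$ are the transforms of $F$ and $\check G$, this means that
\[
   \beta_x^+-F-F*\alpha_x^+=0\ \text{ on }(x,\infty),\qquad
   \alpha_x^+-\check G*\beta_x^+=0\ \text{ on }(-\infty,0).
\]
As $\beta_x^+$ and $\alpha_x^+$ vanish off these half-lines, \eqref{eq.GLM}
follows.

Now let $t>x$ and $n\ge1$. In the integral \eqref{eq.K} for the term
$K_{2n+1}(t)$ of $\beta_x^+$, we have $x<y_1\le t$ by \eqref{eq.supp}. The
convolution $|\check u|*|u|*\dots*|\check u|*|u|$ of the other $2n$ factors is
bounded by $\|u\|_2^2\|u\|_1^{2n-2}\le4^{-n}$. Hence
$|K_{2n+1}(t)|\le4^{-n}\int_x^t|u|$, while $K_1(t)=u(t)$. Summing over $n$ and
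using the first equation in \eqref{eq.GLM}, we obtain
\[
   \bigl|u(t)-F(t)-(F*\alpha_x^+)(t)\bigr|\le\int_x^t|u(y)|\,dy
   \qquad\text{for almost every }t>x .
\]
Average over $t\in(x,x+h)$ and let $h\downarrow0$. Since $F*\alpha_x^+$ is
continuous, \eqref{eq.recon} holds at every Lebesgue point $x$ of $u-F$.
\end{proof}

\section{Inverse Scattering}\label{sec.inverse}

We now solve \eqref{eq.GLM} by iteration, treating $F,G\in X$ as independent
variables. For $\psi\in L^2(\R)$ or $\psi=\delta$, let
\[
   T_x\psi:=\chi_0^-\bigl(\check G*(\chi_x^+(F*\psi))\bigr)\in L^2(\R).
\]
The norm of $T_x$ on $L^2(\R)$ is at most
$\|\widehat F\|_\infty\|\widehat G\|_\infty$. For $n\ge1$ define
\begin{equation}\label{eq.Phin}
   \Phi_n(F,G)(x):=(F*T_x^n\delta)(x)
   =C_{\chi(x)}(F,\check G,F,\dots,\check G,F)(x),
\end{equation}
where the last expression has $2n+1$ entries and
$\chi(x):=(\chi_x^+,\chi_0^-,\dots,\chi_x^+,\chi_0^-)$.

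\begin{lemma}\label{lem.inverse}
The series $\Phi:=\sum_{n\ge1}\Phi_n$ converges in $Y$, locally uniformly on
$X_1\times X_1$, and defines an analytic map $\Phi:X_1\times X_1\to Y$.
\end{lemma}

\begin{proof}
Let $m=2n+1$ and $f_1,\dots,f_m\in X$. The function
$x\mapsto C_{\chi(x)}(f_1,\dots,f_m)(x)$ has the form
$\int f_m(x-t)\psi_x(t)\,dt$. Both factors depend continuously on $x$ as
elements of $L^2(\R)$, because translation and multiplication by $\chi_x^+$ are
strongly continuous families of contractions. So this function is continuous.
It is also dominated by $|f_1|*\dots*|f_m|$, so it defines a bounded
multilinear map from $X^m$ to $Y$. Thus $\Phi_n:X\times X\to Y$ is a continuous
homogeneous polynomial of degree $2n+1$.

Given $F_0,G_0\in X_1$, choose $\rho$ and $\eps>0$ with
\[
   \max\{\|\widehat F_0\|_\infty,\|\widehat G_0\|_\infty\}<\rho-\eps,\qquad
   \rho+\eps<1 .
\]
For large $R$ and $M$, the open set $V$ of Lemma~\ref{lem.key} contains $F_0$
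and $G_0$. It is invariant under $f\mapsto\check f$. By \eqref{eq.Phin},
$|\Phi_n(F,G)|\le[F,\check G,\dots,\check G,F]$ pointwise. Therefore
Lemma~\ref{lem.key} and \eqref{eq.sup} give
\[
   \|\Phi_n(F,G)\|_Y\le c\,(2n+1)(\rho+\eps)^{2n+1}+M^2\rho^{2n-1}
   \qquad\text{for all }F,G\in V .
\]
The series thus converges uniformly on $V\times V$, and its sum is analytic.
\end{proof}

Set $\Phi_+(F):=\Phi(F,\overline F)$ and
\[
   \cG:X_1\to X,\qquad \cG(F):=F+\Phi_+(F).
\]

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemmas~\ref{lem.direct} and~\ref{lem.inverse}, the maps $\cD_+$, $\Phi_+$
and $\cG$ have the required continuity and analyticity. We show that $\cG$ is
the inverse of $\cD_+$.

\emph{Left inverse.} First let $\|u\|_X\le1/2$, $F=\cD_+u$ and $G=\overline F$.
Equations \eqref{eq.GLM} give $\alpha_x^+=T_x\delta+T_x\alpha_x^+$. Since
$\|T_x\|<1$, we have $\alpha_x^+=\sum_{n\ge1}T_x^n\delta$ in $L^2(\R)$.
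Substituting this into \eqref{eq.recon} yields $u=\cG(F)$.

For arbitrary $u\in X$, the $X$-valued function
$\lambda\mapsto\cG(\cD_+(\lambda u))-\lambda u$ is real-analytic on $\R$, and we
have just seen that it vanishes near $0$. By the identity theorem it vanishes
at $\lambda=1$. Hence $\cG\circ\cD_+$ is the identity on $X$.

\emph{Right inverse.} The series for $\Phi$ begins in degree three, so the
derivative of $\Phi_+$ at $0$ is zero. Thus $\Phi_+$, as a map into $X$, has
Lipschitz constant at most $1/2$ on some ball $B\subset X_1$ centred at $0$, and
$\cG$ is injective on $B$. If $F$ is small, then $F$ and $\cD_+(\cG(F))$ both
lie in $B$, by continuity. They have the same image under $\cG$, by the
previous step, and so they are equal.

For arbitrary $F\in X_1$, the function
$\lambda\mapsto\cD_+(\cG(\lambda F))-\lambda F$ is real-analytic on the interval
$\{\lambda\in\R:|\lambda|\,\|\widehat F\|_\infty<1\}$ and vanishes near $0$. It
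therefore vanishes at $\lambda=1$. Hence $\cD_+\circ\cG$ is the identity on
$X_1$.

\emph{The map $\cD_-$.} The maps $u\mapsto\widetilde u$ and $F\mapsto\check F$
are isometric involutions of $X$ and $X_1$, respectively. By
Lemma~\ref{lem.mirror}, $\cD_-$ is a continuous bijection of $X$ onto $X_1$, and
\[
   (\cD_-^{-1}F)(x)=-\overline{\cG(\check F)(-x)}
   =-\overline{F(x)}+\Phi_-(F)(x),\qquad
   \Phi_-(F)(x):=-\overline{\Phi_+(\check F)(-x)} .
\]
An analytic extension of $\cD_-$ is obtained by composing that of $\cD_+$ with
the linear maps $(u,v)\mapsto(-\check v,-\check u)$ and $F\mapsto\check F$.
Since $\overline{\Phi(F,G)}=\Phi(\overline F,\overline G)$, the map
$(F,G)\mapsto-\Phi(\check G,\check F)(-\,\cdot\,)$ from $X_1\times X_1$ to $Y$
is an analytic extension of $\Phi_-$. Adding $-G$ gives an extension of
$\cD_-^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.main}]
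If $u$ is real, then so are $\alpha$, $\beta$ and, by uniqueness of inverses,
$(\delta+\alpha)^{-1}$. Hence $\cD_+u$ is real. If $F$ is real, then so is
$\cG(F)$, by \eqref{eq.Phin}. Lemma~\ref{lem.mirror} transfers both facts to
$\cD_-$. The restrictions are therefore bijections, and they and their inverses
are real-analytic by Theorem~\ref{thm.main}.
\end{proof}

\appendix
\section{The Wiener algebra}

The space $\mathcal W=\mathbb C\delta\oplus L^1(\R)$, with convolution and the
norm $\|z\delta+f\|=|z|+\|f\|_1$, is a unital Banach algebra. As in any such
algebra, the invertible elements form an open set, on which inversion is
analytic. Convolution is a bounded bilinear map from $\mathcal W\times X$ to
$X$. Lemma~\ref{lem.direct} uses these facts and the following classical
result; see \cite{GRS}.

\begin{lemma}[Wiener]\label{lem.Wiener}
If $f\in L^1(\R)$ and $1+\widehat f$ has no zero on $\R$, then $\delta+f$ is
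invertible in $\mathcal W$.
\end{lemma}

\end{document}
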